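\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\ee}{\mathrm e}
\newcommand{\E}{\mathcal E}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Anisotropic regularity conditions for the 3D incompressible Navier-Stokes equations with an arbitrary time-dependent direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Leray-Hopf weak solution of the Navier-Stokes equations in $\RR^3$ is regular if $\min_{|\xi|=1}\|\xi\cdot\na u(t)\|_{L^p}$ belongs to $L^q$ in time, where $2/q+3/p=2$ and $p\in(3/2,3]$. Thus the direction of differentiation may depend on time in an arbitrary way. For the same $p$, it also suffices to control the single scalar $\xi\cdot\na|u|$ in a critical Lorentz space, or in a logarithmic Morrey space, in time. In this criterion $\xi$ may also vary in space. We give a subcritical version for $p>3$.
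\end{abstract}

\section{Introduction}
This paper concerns regularity conditions involving one directional derivative for the Navier-Stokes equations
\[
u_t-\Delta u+u\cdot\na u+\na\pi=0,\qquad \dv u=0
\]
in $\RR^3$. Leray-Hopf weak solutions are understood to satisfy the strong energy inequality. We write $L^p=L^p(\RR^3)$, and $q$ always denotes the exponent given by $2/q+3/p=2$. We prove two theorems.

\begin{thm}\label{T1}
Let $u$ be a Leray-Hopf weak solution on $\RR^3\times(-1,1)$, and let $p\in(3/2,3]$. If
\begin{equation}\label{main}
\int_{-1}^0\min_{|\xi|=1}\|\xi\cdot\na u(t)\|_{L^p}^q\,dt<\infty,
\end{equation}
then $u$ is regular on $\RR^3\times(-1,0]$.
\end{thm}

\begin{thm}\label{T2}
Let $u$ be a Leray-Hopf weak solution on $\RR^3\times(-1,1)$. Let $\xi(x,t)$ be a measurable unit vector field with $|\xi(x,t)-\xi(y,t)|\le K|x-y|^\gamma$ for some $K\geq0$ and $\gamma\in(1/2,1]$, and set $g(t)=\|(\xi\cdot\na|u|)(t)\|_{L^p}$. Then $u$ is regular on $\RR^3\times(-1,0]$ in each of the following cases.
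\begin{itemize}
\item[(a)] $p\in(3/2,3]$, and for some $\alpha>2-\frac5{2p}$ we have $\|g\|_{L^q(I)}\le C|\log|I||^{-\alpha}$ for all intervals $I\subset(-1,0)$ with $|I|<\frac12$.
\item[(b)] $p\in(3/2,3]$, and $g$ lies in the Lorentz space $L^{q,s}(-1,0)$ for some $0<s<\frac{2p}{4p-5}$.
\item[(c)] $p\in(3,\infty]$, and $g\in L^b(-1,0)$, where $\frac1p+\frac1b=\frac56$.
\end{itemize}
\end{thm}

Beir\~ao da Veiga \cite{B} showed that $\na u\in L^q_tL^p_x$ implies regularity. Conditions on $\p_3u$ alone were introduced by Penel and Pokorn\'y \cite{PP}, and Kukavica and Ziane \cite{KZ} obtained the scale invariant criterion $\p_3u\in L^q_tL^p_x$ for $9/4\le p\le3$. After work of Cao, Skal\'ak and others, its range reached $3/2<p\le6$ in \cite{CFZ}. Kukavica and O\.za\'nski \cite{KO} treated every $p\in(3/2,\infty)$, for suitable solutions, under the assumption
\begin{equation}\label{KO}
\|\p_3u\|_{L^q(I;L^p)}\le C|\log|I||^{-\alpha},\qquad\alpha>1.
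\end{equation}
Chen, Le and Qian \cite{CLQ} did so for $\p_3u\in L^{q,1}_tL^p_x$. Recently Chen, Chen and Zhang \cite{CCZ} proved the Lebesgue criterion for all $3/2<p\le\infty$.

These results use one fixed direction and all three components of the derivative. Variable directions have been studied for other quantities. Miller \cite{M} considered two vorticity components, with a direction that is Lipschitz in space. Liu and Zhang \cite{LZ} considered one velocity component, with a direction that is piecewise $H^1$ in time. As for a single scalar, the criteria known to us for one entry of $\na u$, such as \cite{CT}, are strictly subcritical. The derivative of $|u|$ along streamlines, which enters the $L^3$ energy estimate directly, underlies Vasseur's criterion \cite{V}.

For $p\le3$, Theorem~\ref{T1} contains \eqref{KO} and the Lebesgue criterion. Condition \eqref{main} is invariant under scaling and rotations, and it asks for no continuity of the minimizing direction. Since $|\p_3|u||\le|\p_3u|$, Theorem~\ref{T2}(a) strengthens the theorem of \cite{KO} in a second way when $p\le5/2$, because only the component of $\p_3u$ parallel to $u$ has to satisfy \eqref{KO}. The norm in (b) is scale invariant.

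For $p>3$ we obtain only the subcritical condition (c), so in that range our results do not contain those of \cite{KO,CCZ}. We do not know whether Theorem~\ref{T1} holds for $p>3$, or whether one can take $s=q$ in (b).

As in \cite{KO}, we first bound the scaled local energy and then deduce regularity. The use of weights depending on one variable comes from Chae and Wolf \cite{CW}; see also \cite{WWZ,KO,CCZ}. Such weights are tied to a direction. For Theorem~\ref{T1} we therefore minimize the weighted energy over the orientation and the aspect ratio of the weight, and then maximize over its center and size. The resulting quantity obeys a linear Gronwall inequality in which $\xi$ is never differentiated. For Theorem~\ref{T2} we use a shrinking radial weight. If $|u|$ is constant in some direction, then its scaled energy on concentric balls increases with the radius, much as in the monotonicity formula for minimal surfaces. Bounding this energy and then showing that it is small at small scales is also the strategy of Seregin and \v Sver\'ak \cite{SS}.

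\section{Proof of Theorem~\ref{T1}}
We begin with a standard reduction (see \cite{RRS}), used for both theorems. For almost every $t'\in(-1,0)$, the solution $u$ agrees with the strong solution starting from $u(t')$ as long as the latter exists. We need to exclude that its maximal time $T$ satisfies $T\le0$. Suppose it does, and fix $T_0\in(t',T)$. Then $u\in C^1([T_0,T);H^k)$ for all $k$, and it suffices to bound $\|\na u(t)\|_{L^2}$ on $[T_0,T)$. We set
\[
E=\sup_t\|u(t)\|_{L^2}^2,\qquad \|v\|_*^2=\sup_{x,r}\frac1r\int_{B(x,r)}|v|^2 .
\]
Note that $\|u(t)\|_*$ is locally bounded on $[T_0,T)$. We write $B_r=B(0,r)$, $y=(y',y_3)$ and $\jb y=(1+|y|^2)^{1/2}$, and we denote the maximal function by $\mathcal M$.

We first record some consequences of a bound on $\|\cdot\|_*$.

\begin{lemma}\label{L3}
Let $U\in\bigcap_kH^k$ satisfy $\|U\|_*\lec X$, and let $W>0$ be a weight with $W(y)\sim W(z)$ for $|y-z|\le1$. Set $M=|U|$, $P=(-\Delta)^{-1}\p_i\p_j(U_iU_j)$ and
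\[
A(y)=\sum_{j\ge0}\Bigl(2^{-3j}\int_{B(y,2^j)}M^2\Bigr)^{1/2}.
\]
\begin{itemize}
\item[(i)] We have $\int M^4W\lec X^2\int(|\na U|^2+M^2)W$.
\item[(ii)] We have $\|A\|_{L^k(B_d)}\lec Xd^{1/k}$ for $d\ge1$ and $2<k\le\infty$. In particular $\int_{B_d}A^2M\lec X^3d$.
\item[(iii)] We have $P=P_1+P_2$, where $P_i=\mathcal K_i*(U\otimes U)$. Here $\mathcal K_1$ is a Calder\'on-Zygmund kernel supported in $B_1$, which acts boundedly on $L^k(W)$ for $1<k<\infty$, and $|\mathcal K_2|\lec\jb y^{-3}$. Moreover $|P_2|\lec A^2$ and $\jb\cdot^{-3}*M\lec A$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i) we use Hedberg's argument \cite{H}. Let $f$ be $M$ times a cutoff adapted to a unit ball. Comparing $f(y)$ with its average over $B(y,r)$ gives $f\lec r\mathcal M(\na f)+X/r$ for all $r>0$. Hence $f^2\lec X\mathcal M(\na f)$ and $\|f\|_{L^4}^4\lec X^2\|\na f\|_{L^2}^2$. Now sum over a cover of $\RR^3$ by unit balls.

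The $j$-th term of $A$ is $O(X2^{-j})$ in $L^\infty$ and $O(Xd^{1/2})$ in $L^2(B_d)$, so (ii) follows by interpolation. For (iii), split the Newtonian potential with a smooth radial cutoff supported in $B_1$. The weighted bound follows by summing the unweighted one over unit balls, and the last two bounds follow by dyadic decomposition.
\end{proof}

The main step is the following estimate.

\begin{prop}\label{P4}
Let $p\in(3/2,3]$ and $g(t)=\min_{|\xi|=1}\|\xi\cdot\na u(t)\|_{L^p}$. Then, for $t\in[T_0,T)$,
\[
\|u(t)\|_*^2\le C\bigl(1+\|u(T_0)\|_*^2\bigr)\exp\Bigl(C_p\int_{T_0}^tg^q\Bigr).
\]
\end{prop}
\begin{proof}
Let $\theta\in(0,1)$ be a small absolute constant, fixed in Step~2. For $n\in S^2$, let $\mu_n(m)$ be the probability density on $S^2$ proportional to $(\theta-|m-n|)_+$, and write $[h]=\int_{S^2}h\,\mu_n\,dm$. For $\lambda\in[0,1]$ put
\[
Q=\lambda^2|y|^2+(y\cdot m)^2,\qquad w=(1+Q)^{-2},\qquad W=W_{\lambda,n}=[w].
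\]
We define
\[
S=\frac1L\int|u(x,t)|^2\,W_{\lambda,n}\Bigl(\frac{x-x_0}L\Bigr)dx,\qquad
F(t)=\sup_{x_0\in\RR^3,\,L>0}\ \min_{\lambda\in[0,1],\,n\in S^2}\ee^{9\lambda}S .
\]
We always have $W\ge\frac14\jb y^{-4}$, while $W\le\jb y^{-4}$ when $\lambda=1$. Hence $F(t)\sim\|u(t)\|_*^2$, with constants independent of $\theta$. Also, the minimum tends to $0$ as $L\to0$, as $L\to\infty$, or as $|x_0|\to\infty$, locally uniformly in $t$. The functions $S,\p_LS,\p_tS$ are continuous in all the parameters. It follows that $\max\{F,1\}$ is locally Lipschitz, and that the supremum is attained when $F>1$. It suffices to show that $F'\lec g^qF$ almost everywhere on $\{F>1\}$.

Fix a point $t$ of differentiability with $X^2:=F(t)>1$ and $g(t)<\infty$, and a maximizing pair $(x_0,L)$. Our family of weights is rotation invariant, so we may assume that $g(t)=\|\p_3u(t)\|_{L^p}$. Set
\[
U(y)=Lu(x_0+Ly,t),\qquad V=\p_3U,\qquad G=\|V\|_{L^p}=L^{2/q}g(t),
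\]
and use the notation of Lemma~\ref{L3}. We call $(\lambda,n)$ a \emph{minimizer} if $\ee^{9\lambda}S=X^2$. We will find one number $\nu\ge0$ such that every minimizer satisfies
\begin{equation}\label{goal}
L^2\p_tS-\nu L\p_LS\lec X^2G^q.
\end{equation}
This is enough. Indeed, $F(t-h)$ is at least the minimum of $\ee^{9\lambda}S$ at $(x_0,L+\nu h/L,t-h)$, with equality at $h=0$. The right derivative in $h$ of this minimum is the least of the derivatives at the minimizers. Thus \eqref{goal} gives $F'(t)\lec L^{-2}X^2G^q=g^qF$.

\medskip\noindent\emph{Step 1. Bounds valid for every minimizer.}
We have $|\na W|+|\Delta W|\lec W$. Since $m\cdot y/|y|$ is uniformly distributed on $[-1,1]$ under surface measure, we also have $W\lec\jb y^{-1}$. Moreover, for a bounded Lipschitz function $h(m)$ and $k\in\{2,3\}$,
\begin{equation}\label{odd}
\bigl|[h\,(y\cdot m)(1+Q)^{-k}]\bigr|+\lambda^2|y|\,[(1+Q)^{-k}]\lec\jb y^{-2}.
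\end{equation}
To see this, let $|y|\ge1$. Reflection of $m$ across $y^\perp$ changes the sign of $y\cdot m$, and changes $h\mu_n$ by $O(|y\cdot m|/|y|)$. So the first term is at most $C|y|^{-2}\int z^2(1+z^2)^{-2}dz$. The second is at most $C\lambda^2\jb{\lambda y}^{-3}$. In particular, \eqref{odd} gives $|\na W|\lec\jb y^{-2}$.

Comparison with $\lambda=1$ gives $X^2\le\ee^9\int M^2\jb y^{-4}$. As $\|U\|_*\lec X$, there is an absolute constant $d_0$ such that
\begin{equation}\label{core}
\int_{B_{d_0}}M^2\ge\tfrac12\ee^{-9}X^2.
\end{equation}
The mean of $M$ over $B_d$ is $O(X/d)$. Hence \eqref{core} and the Poincar\'e inequality on a large fixed ball show that
\[
D:=\int|\na U|^2W=:X^2\Lambda^2\qquad\text{satisfies}\qquad\Lambda\gtrsim1.
\]
Lemma~\ref{L3}(i) and the Gagliardo-Nirenberg inequality now give
\begin{equation}\label{GN}
\int M^4W\lec X^4\Lambda^2,\qquad\int M^3W\lec X^3\Lambda,\qquad\|MW^{1/2}\|_{L^{2p'}}^2\lec X^2\Lambda^{3/p}.
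\end{equation}
Set $Y=X^2G\Lambda^{3/p}$. Since $\frac1q+\frac3{2p}=1$, Young's inequality reduces \eqref{goal} to
\begin{equation}\label{goal2}
L^2\p_tS-\nu L\p_LS+2D\lec Y.
\end{equation}

We claim that
\begin{equation}\label{tails}
\int|V|\Bigl(\frac{XM}{\jb y^2}+\frac{AM+A^2}{\jb y}\Bigr)\lec\frac Y\Lambda .
\end{equation}
By Lemma~\ref{L3}(ii), $\|A^2\|_{L^{p'}(B_d)}\lec X^2d^{1/p'}$. If $p\ge2$, then H\"older's inequality gives the same bound for $AM$, as well as $\|M\|_{L^{p'}(B_d)}\lec Xd^{3/p'-1}$. Summing over dyadic shells, we bound the left side of \eqref{tails} by $CX^2G$. This suffices because $p\le3$. If $p<2$, then we treat the terms containing $M$ using $A\lec X$ and $\|M/\jb y\|_{L^{p'}}\lec X\Lambda^{2/p-1}$. The latter follows by interpolation from $\|M/\jb y\|_{L^2}\lec X$ and $\|M/\jb y\|_{L^4}\lec X\Lambda^{1/2}$. This proves \eqref{tails}. In particular,
\begin{equation}\label{eta}
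\eta:=X^{-2}\int M|V|\jb y^{-2}\qquad\text{satisfies}\qquad\eta X^3\Lambda\lec Y.
\end{equation}
Note that $\eta$, unlike $\Lambda$ and $Y$, does not depend on the minimizer.

The local energy equality reads
\begin{equation}\label{LE}
L^2\p_tS+2D=\int M^2\Delta W+\int(M^2+2P)\,U\cdot\na W.
\end{equation}
By Lemma~\ref{L3}, the right side is bounded by a multiple of $X^2+\int M^3W+\int A^2M\jb y^{-2}\lec X^3\Lambda$. If $\eta$ exceeds a fixed constant $\eta_0>0$, then \eqref{eta} gives \eqref{goal2} with $\nu=0$. From now on we assume that $\eta\le\eta_0$.

\medskip\noindent\emph{Step 2. Minimizers are transversal to $e_3$.}
We choose $\theta$ and $\eta_0$ so that every minimizer satisfies
\begin{equation}\label{trans}
a:=\lambda^2+m_3^2\ge\theta^2\qquad\text{for }m\in\operatorname{supp}\mu_n.
\end{equation}
If \eqref{trans} fails, then $\lambda\le\theta$ and $|m_3|\le3\theta$ on $\operatorname{supp}\mu_n$. Thus $W$ is bounded below by an absolute constant on the balls $B(ze_3,d_0)$ with $0\le z\le1/\theta$. By \eqref{core}, the integral of $M^2$ over each of them is at least $(\frac12\ee^{-9}-C_\theta\eta)X^2$. At least $1/(2d_0\theta)$ of these balls are disjoint. If $\eta_0$ is small in terms of $\theta$, we get $S\ge cX^2/\theta$ with an absolute constant $c$. This contradicts $S\le X^2$ once we fix $\theta<c$.

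Completing the square, we write
\[
Q=a\zeta^2+\tilde Q,\qquad\zeta=y_3+\frac{m_3\,m'\cdot y'}a=\frac{\lambda^2y_3+m_3\,y\cdot m}a,\qquad
\tilde Q=\lambda^2\Bigl(|y'|^2+\frac{(m'\cdot y')^2}a\Bigr).
\]
By \eqref{trans}, $|\na\zeta|\lec1$ and $\tilde Q\sim\lambda^2|y'|^2$. We denote integration in $y_3$ over $\RR$ by a bar. Then, with $c_0=\int_\RR(1+z^2)^{-2}dz$,
\begin{equation}\label{xray}
\overline W(y')=c_0\bigl[a^{-1/2}(1+\tilde Q)^{-3/2}\bigr]\sim\jb{\lambda y'}^{-3}.
\end{equation}

\medskip\noindent\emph{Step 3. The derivative in $L$.}
We show that there are $c_2,C_2>0$ such that every minimizer satisfies
\begin{equation}\label{dL}
L\p_LS\ge(c_2\lambda-C_2\eta)X^2.
\end{equation}
Let $\Upsilon=4[\tilde Q(1+Q)^{-3}]$ and $R=\int M^2\Upsilon\ge0$. A direct computation gives $W+y\cdot\na W=\p_3[\zeta w]-\Upsilon$, and $|[\zeta w]|\lec\jb y^{-2}$ by \eqref{odd}. Hence
\[
L\p_LS=-\int M^2(W+y\cdot\na W)=R+O(\eta X^2).
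\]
Since $S\sim X^2$, it remains to prove that $\lambda S\lec R+\eta X^2$.

If $0<\lambda\le\theta^2$, then $\p_\lambda(\ee^{9\lambda}S)=0$. Also $\lambda^2|y-\zeta e_3|^2\le\tilde Q$ and $\zeta^2\le Q/\theta^2$, so $\lambda^2|y|^2\le2\tilde Q+2\lambda Q$. Therefore
\[
9\lambda S=4\int M^2\bigl[\lambda^2|y|^2(1+Q)^{-3}\bigr]\le2R+8\lambda S,
\]
as needed.

If $\lambda>\theta^2$, we compare $W$ with $W^*=W_{\lambda/2,e_3}$. For $W$ we have $a^{-1/2}\ge\ee^{-\lambda}$, while for $W^*$ we have $a^{-1/2}\le(1-\theta^2/2)^{-1}\le\ee^\lambda$. Thus \eqref{xray} gives
\[
\overline{W^*}(y')\le\overline{W^*}(0)\le\ee^{2\lambda}\overline W(0)\le\ee^{2\lambda}\overline W(y')+C|y'|^2.
\]
Moreover $\overline{W^*}\lec\jb{y'}^{-3}$ and $\overline\Upsilon\gtrsim|y'|^2\jb{y'}^{-5}$. So, for a large constant $C$, the function $h=W^*-\ee^{2\lambda}W-C\Upsilon$ satisfies $\overline h\le0$ and $|h|\lec\jb y^{-4}$. Consequently
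\[
\int M^2h\le\int\bigl(M^2(y)-M^2(y',0)\bigr)h\lec\int M|V|\jb y^{-3}\le\eta X^2.
\]
By minimality, $\ee^{9\lambda/2}S\le\int M^2W^*\le\ee^{2\lambda}S+CR+C\eta X^2$. This completes the proof of \eqref{dL}.

\medskip\noindent\emph{Step 4. The derivative in $t$.}
With $\tilde W=\jb{\lambda y}^{-1}W$, we show that
\begin{equation}\label{dt}
L^2\p_tS+2D\lec Y+\lambda\Bigl(X^3+\int M^3\tilde W\Bigr).
\end{equation}
We have $\na W=\p_3\Psi+\Xi$, where $\Psi=[w\na\zeta]$ and $\Xi=-2[(1+Q)^{-3}\na\tilde Q]$. These fields satisfy
\[
|\Psi|\lec W,\qquad|\dv\Psi|\lec\jb y^{-2},\qquad|\Xi|\lec\lambda^2|y|\jb{\lambda y}^{-2}W,\qquad|\dv\Xi|\lec\lambda W,
\]
where the second bound uses \eqref{odd}. After an integration by parts in $y_3$, the first term on the right of \eqref{LE} is thus $O((\eta+\lambda)X^2)$. This is acceptable by \eqref{eta}.

Next, $|\Xi|\lec\min\{\lambda\tilde W,\lambda^2\jb{\lambda y}^{-2}\}$. By Lemma~\ref{L3}, the contribution of $\Xi$ to the last term of \eqref{LE} is bounded by a multiple of
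\[
\lambda\int M^3\tilde W+\lambda^2\int A^2M\jb{\lambda y}^{-2}\lec\lambda\int M^3\tilde W+\lambda X^3.
\]
We integrate the contribution of $\p_3\Psi$ by parts, and bound it by a multiple of
\[
\int\bigl((M^2+|P|)|V|+M|\p_3P|\bigr)W.
\]
The terms with $M^2$, $P_1$ and $\p_3P_1$ are at most $CG\|MW^{1/2}\|_{L^{2p'}}^2\lec Y$. Here we use Lemma~\ref{L3}(iii) in the forms
\[
\|WP_1\|_{L^{p'}}\lec\|WM^2\|_{L^{p'}},\qquad\|W^{1/2}\p_3P_1\|_{L^k}\lec\|W^{1/2}MV\|_{L^k},\quad\frac1k=\frac1p+\frac1{2p'}.
\]
The term with $P_2$ is covered by \eqref{tails}, since $W\lec\jb y^{-1}$. Finally, $|\p_3P_2|\lec\jb\cdot^{-3}*(M|V|)$. Splitting the following integral at $|z|=|y|/2$, we find
\[
\int\jb{y-z}^{-3}\frac{M(z)}{\jb z}\,dz\lec\frac{A(y)}{\jb y}+\frac X{\jb y^2}.
\]
By Fubini's theorem, the term with $\p_3P_2$ is covered by \eqref{tails} as well. This proves \eqref{dt}.

\medskip\noindent\emph{Step 5. The choice of $\nu$.}
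Let $\lambda_*=2C_2\eta/c_2$ and $d_1=1+\theta^{-2}$, and set
\[
M_0(y')=\min_{|y_3|\le d_1\jb{y'}}M(y',y_3),\qquad J=\int_{\RR^2}M_0^3\jb{\lambda_*y'}^{-3}dy',\qquad\nu=C_3\,\frac{X^3+J}{X^2},
\]
where $C_3$ is a large constant. The number $\nu$ is finite and does not depend on the minimizer.

Consider first a minimizer with $\lambda\ge\lambda_*$. We have $M\le M_0+Z$, where
\[
Z(y)=\int_{|z|\le d_1\jb y}|V(y',z)|\,dz,
\]
and hence $M^3\le8M_0^3+2M^2Z$. The maximal theorem in $y_3$ gives $\|Z/\jb y\|_{L^p}\lec G$. Using \eqref{xray}, \eqref{GN} and $\lambda\jb y\tilde W\le W$, we obtain
\[
\lambda\int M^3\tilde W\lec\lambda J+\int M^2\frac Z{\jb y}W\lec\lambda J+Y.
\]
On the other hand, \eqref{dL} gives $\nu L\p_LS\ge\frac12c_2C_3\lambda(X^3+J)$. Thus \eqref{goal2} follows from \eqref{dt} if $C_3$ is large enough.

Consider now a minimizer with $\lambda<\lambda_*$. For each $m$ and $y'$, the vertical segment $|\zeta|\le\jb{\lambda y'}$ lies in $\{|y_3|\le d_1\jb{y'}\}$, and $w\gtrsim\jb{\lambda y'}^{-4}$ on it. Hence $J\lec\int M^3W\lec X^3\Lambda$, and so $\nu\lec X\Lambda$. By \eqref{dL}, \eqref{dt} and $\lambda\lec\eta$, the left side of \eqref{goal2} is at most $C(Y+\eta X^3\Lambda)$. We conclude by \eqref{eta}.
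\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Proposition~\ref{P4}, $\|u(t)\|_*$ is bounded on $[T_0,T)$. Since $|\xi\cdot\na|u||\le|\xi\cdot\na u|$, the theorem follows from the lemma below, with $K=0$.
\end{proof}

\begin{lemma}[Regularity under a bound on the scaled energy]\label{L5}
Let $K\ge0$ and $\gamma\in(1/2,1]$. Let $g\in L^q(T_0,T)$ if $p\in(3/2,3]$, and $g\in L^b(T_0,T)$ with $\frac1p+\frac1b=\frac56$ if $p>3$. Suppose that for almost every $t$ there is a unit vector field $\xi$ on $\RR^3$ such that
\begin{equation}\label{speed}
|\xi(x)-\xi(y)|\le K|x-y|^\gamma,\qquad\|\xi\cdot\na|u(t)|\|_{L^p}\le g(t).
\end{equation}
If $\|u(t)\|_*$ is bounded on $[T_0,T)$, then so is $\|\na u(t)\|_{L^2}$.
\end{lemma}

We prove this lemma at the end of the next section.

\section{Proof of Theorem~\ref{T2}}
In this section we assume \eqref{speed}, with $g$ as in Lemma~\ref{L5} and extended by zero. This holds in each case of Theorem~\ref{T2}. Note that $g\in L^q$ also when $p>3$, since then $b>q$. Given $\kappa\in(1,2)$, set $\beta=\kappa-1$ and
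\[
\phi(y)=(1+|y|^\beta)^{-6/\beta},\qquad\E(x_0,L,t)=\frac1L\int|u(x,t)|^2\phi\Bigl(\frac{x-x_0}L\Bigr)dx.
\]
Then $\phi\sim\jb y^{-6}$, $\E\le E/L$ and $\sup_{x_0,L}\E\sim\|u(t)\|_*^2$. For $p\le3$ we also set
\[
\omega(\tau)=\tau^{\frac1q-\frac23}\sup_{|I|=\tau}\|g\|_{L^{3/2}(I)}\le\sup_{|I|=\tau}\|g\|_{L^q(I)},
\]
where $I$ ranges over intervals. Thus $\omega(\tau)\to0$ as $\tau\to0$. The next proposition compares two consecutive scales.

\begin{prop}\label{P6}
There are $c_1\in(0,1)$ and $C_1\ge1$, depending on $p$ and $\kappa$, with the following property. Let $X\ge1$ and $L,\sigma>0$ satisfy $KL^\gamma X\le\sigma\le c_1$. Set $\tau=\frac32\sigma L^2X^{-2}$, and suppose that $I=[t_0-\tau,t_0]\subset[T_0,T)$ and that $\E\le X^2$ on $\RR^3\times(0,\infty)\times I$. Then
\[
\Bigl(1+c_1(\sigma X^{-2})^{\frac\kappa{2+\kappa}}\Bigr)\E(x_0,L,t_0)\le\E(x_0,2L,t_0-\tau)+C_1X^2\Bigl(\sigma+N+\int_Ig^q\Bigr).
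\]
Here, for $p\le3$,
\[
N=\sigma(\Gamma\omega(\tau))^{3/2},\qquad\Gamma=\Theta X^{1-\frac3p}\sigma^{-1-\frac1q},\qquad
\Theta=\begin{cases}X^{2/p-1},&p\le2,\\ \sigma^{(1-2/p)/\kappa},&2<p\le3,\end{cases}
\]
while for $p>3$ we have $N=\sigma^{-1/b}(X^2L)^\varepsilon\|g\|_{L^b(I)}$, with $\varepsilon=\frac13-\frac1p$.
\end{prop}
\begin{proof}
Let $\nu=X^2/\sigma$ and $\rho(t)^2=L^2+2\nu(t_0-t)$, so that $\rho$ decreases from $2L$ to $L$ on $I$. Write $\E(t)=\E(x_0,\rho(t),t)$. For a fixed $t\in I$ at which \eqref{speed} holds, let $U(y)=\rho u(x_0+\rho y,t)$ and $D=\int|\na U|^2\phi$, and use the notation of Lemma~\ref{L3}. Since $\phi\in W^{2,1}$, the local energy equality gives
\begin{equation}\label{LE2}
\rho^2\E'+2D=\int M^2\Delta\phi+\int(M^2+2P)U\cdot\na\phi+\nu\int M^2(\phi+y\cdot\na\phi)=:I_1+I_2+I_3.
\end{equation}
As $\phi$ is radial, we may estimate these terms in coordinates in which $\xi(x_0)=e_3$. By \eqref{speed} and $K\rho^\gamma\le2\sigma/X$, there is $V\ge0$ such that
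\begin{equation}\label{d3M}
|\p_3M|\le V+\frac{2\sigma}X|y|^\gamma|\na U|,\qquad\|V\|_{L^p}\le G:=\rho^{2/q}g(t).
\end{equation}

We first rewrite the weight in $I_3$. We have
\[
-y'\cdot\na'\phi=6\,\frac{|y'|^2}{|y|^2}\,\frac{|y|^\beta}{1+|y|^\beta}\,\phi .
\]
Define $\chi(y')=-\overline{y'\cdot\na'\phi}\,/\,\overline\phi$. Then $\chi\le6$, and restricting the integral in the numerator to $|y_3|\le|y'|$ shows that $\chi\gtrsim\min\{|y'|,1\}^\kappa$. The function
\[
\phi+y\cdot\na\phi+\chi\phi=\p_3(y_3\phi)+y'\cdot\na'\phi+\chi\phi
\]
is $O(\jb y^{-6})$ and has integral zero on vertical lines. Hence it equals $\p_3\psi$ with $|\psi|\lec\jb y^{-5}$. Set
\[
R=\int M^2\chi\phi,\qquad H=X^4+D+\nu R.
\]
By Lemma~\ref{L3}(i), $\int M^4\phi\lec X^2H$ and $\int M^3\phi\lec X^2H^{1/2}$.

For $I_1$, we compute $\Delta\phi=6|y|^{\beta-2}(1+|y|^\beta)^{-2}(5|y|^\beta-\kappa)\phi\le C\phi$. Thus $I_1\le CX^2$.

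For $I_2$, we use $|\na\phi|\lec\phi+|y|^{\beta-1}1_{B_1}$ and $|P_2|\lec X^2$. Since $|y|^{\beta-1}$ is an $A_{3/2}$ weight, Lemma~\ref{L3}(iii) and the weighted Calder\'on-Zygmund inequality \cite[Ch.~V]{St} give
\[
|I_2|\lec X^3+\int M^3\phi+\int_{B_2}M^3|y|^{\beta-1}\lec X^2H^{1/2}+\int_{B_3}M^2|\p_3M|.
\]
In the second inequality we used the integrability of $|y_3|^{\beta-1}$ on $(-2,2)$ and the bound
\[
\sup_{|y_3|<2}M^3\lec\int_{-2}^2(M^3+M^2|\p_3M|)\,dy_3 .
\]
By \eqref{d3M} and the Gagliardo-Nirenberg inequality, we conclude that
\[
|I_2|\lec X^2H^{1/2}+GX^{2/q}H^{3/(2p)}+\sigma H.
\]

For $I_3$, we integrate $\p_3\psi$ by parts. We then use \eqref{d3M} and $\int M|\na U|\jb y^{-4}\lec XD^{1/2}$ to get
\[
I_3\le-\nu R+CX^2H^{1/2}+C\nu G\,\|M\jb y^{-5}\|_{L^{p'}}.
\]
If $p>3$, the last norm is $O(X)$ by H\"older's inequality. If $p\le3$, we claim that
\begin{equation}\label{Mp}
\|M\jb y^{-5}\|_{L^{p'}}\lec X\Theta\,(H/X^4)^{1/3}.
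\end{equation}
For $p\le2$, interpolation between $L^2$ and $L^4$ gives the bound $CX^{2/p}(H/X^4)^{1/p-1/2}$. For $2<p\le3$, let $\delta=\sigma H/X^4$ and $k=2p/(p-2)\ge6$. Then $\int M^2(\chi+\delta)\phi\le2\delta X^2$, so
\[
\|M\jb y^{-5}\|_{L^{p'}}\lec X\delta^{1/2}\bigl\|(\chi+\delta)^{-1/2}\jb y^{-2}\bigr\|_{L^k}\lec X\delta^{2/(\kappa k)}=X\delta^{(1-2/p)/\kappa}.
\]
In both cases \eqref{Mp} follows, because $H\ge X^4$.

We now take $c_1$ small and apply Young's inequality, so that the multiples of $H$ on the right of \eqref{LE2} total at most $H/2$. This gives
\begin{equation}\label{ode}
\rho^2\E'+\tfrac12(D+\nu R)\lec X^4+X^2G^q+
\begin{cases}X^4\bigl(G\Theta/(\sigma X)\bigr)^{3/2},&p\le3,\\ \nu GX,&p>3.\end{cases}
\end{equation}
For $\ell\in(0,1]$, the Poincar\'e inequality on each horizontal plane yields
\[
\int_{|y'|<\ell}M^2dy'\lec\int_{\ell<|y'|<2\ell}M^2dy'+\ell^2\int_{|y'|<2\ell}|\na U|^2dy'.
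\]
Hence $\E\lec\ell^{-\kappa}R+\ell^2D$. Taking $\ell=\nu^{-1/(2+\kappa)}$, we get $D+\nu R\gtrsim\nu\cdot\nu^{-\kappa/(2+\kappa)}\E$. We insert this in \eqref{ode}, divide by $\rho^2$, and integrate over $I$ with an integrating factor. The claim follows from
\[
\int_I\nu\rho^{-2}\,dt=\log2,\qquad\rho^2\sim\frac{X^2\tau}\sigma,
\]
together with $\tau^{-1}\int_I(\tau^{1/q}g)^{3/2}\le\omega(\tau)^{3/2}$ if $p\le3$. If $p>3$, we use instead $\tau^{-1}\int_Ig\le\tau^{-1/b}\|g\|_{L^b(I)}$ and the identities $\frac2b-1=2\varepsilon$ and $\frac2q-\frac2b=\varepsilon$.
\end{proof}

\begin{corollary}\label{C7}
In each case of Theorem~\ref{T2}, $\|u(t)\|_*$ is bounded on $[T_0,T)$.
\end{corollary}
\begin{proof}
In cases (a) and (b) there is $s<2p/(4p-5)$ such that
\begin{equation}\label{dini}
\sum_{k\ge1}\omega(4^{-k})^s<\infty.
\end{equation}
In case (a), any $s>1/\alpha$ gives \eqref{dini}. In case (b), let $g^*$ be the decreasing rearrangement of $g$. The sequence $g_i=4^{-i/q}g^*(4^{-i})$ lies in $\ell^s$, and $\omega(4^{-k})\lec\sum_{i>k}4^{-(i-k)/6}g_i$ because $q\ge2$. This gives \eqref{dini}. After increasing $s$, we can choose $\kappa\in(1,2)$ such that
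\begin{equation}\label{kappa}
\frac1s=1+\frac1q-\frac1{\kappa p}.
\end{equation}
In case (c) we take $\kappa=3/2$.

Suppose that the claim fails. Let $X^2$ be the supremum of $\E$ over all centers, all radii and all times in $[T_0,T']$. Then $X\to\infty$ as $T'\to T$, and $o(1)$ will refer to this limit. Choose $(x_0,L_0,t_0)$ with $t_0\le T'$ and $\E(x_0,L_0,t_0)\ge\frac34X^2$. For large $X$ we have $t_0>(T_0+T)/2$. With numbers $\sigma_j\in[KL_j^\gamma X,c_1]$ chosen below, set
\[
L_j=2^jL_0,\qquad\tau_j=\tfrac32\sigma_jL_j^2X^{-2},\qquad t_{j+1}=t_j-\tau_j.
\]
We stop at the first index $j_*$ for which $\E(x_0,L_{j_*},t_{j_*})<X^2/2$. For $j<j_*$ we have $L_j\le2E/X^2$. Therefore $j_*$ is finite, $\sum_{j<j_*}\tau_j=o(1)$, and
\begin{equation}\label{hold}
\sum_{j<j_*}KL_j^\gamma X\lec KE^\gamma X^{1-2\gamma}=o(1).
\end{equation}
We apply Proposition~\ref{P6} at each step and sum in $j$. Since $g\in L^q$, this yields
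\begin{equation}\label{contr}
\frac14\le o(1)+\sum_{j<j_*}\Bigl(C_1(\sigma_j+N_j)-\frac{c_1}2(\sigma_jX^{-2})^{\frac\kappa{2+\kappa}}\Bigr).
\end{equation}

Consider cases (a) and (b). Fix $c_*\in(0,1)$, independent of $X$, so that
\[
2C_1\sigma\le\frac{c_1}2(\sigma X^{-2})^{\frac\kappa{2+\kappa}}\qquad\text{whenever }\sigma\le4c_*X^{-\kappa}.
\]
If $\sigma\ge c_*X^{-\kappa}$, then $\Theta X^{1-3/p}\le(\sigma/c_*)^{1/(\kappa p)}$. By \eqref{kappa}, it follows that $\Gamma\le(C_*/\sigma)^{1/s}$ for a constant $C_*$. Let $\sigma_j$ be the smallest number for which $\tau_j$ is an integer power of $4$ and
\[
\sigma_j\ge\max\{c_*X^{-\kappa},\ KL_j^\gamma X,\ C_*\omega(\tau_j)^s\}.
\]
For large $X$ such a number exists and satisfies $\sigma_j\le c_1$. Moreover $N_j\le\sigma_j$. By minimality, each $j$ satisfies at least one of
\[
\sigma_j<4c_*X^{-\kappa},\qquad\sigma_j<4KL_j^\gamma X,\qquad\sigma_j<4C_*\omega(\tau_j/4)^s.
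\]
Indices of the first kind contribute nonpositive terms to \eqref{contr}. Those of the second kind contribute $o(1)$, by \eqref{hold}. Among indices of the third kind with a common value $\tau_j=\tau$, the numbers $\sigma_j=\frac23\tau X^2L_j^{-2}$ are distinct terms of a geometric progression with ratio $1/4$. Their sum is therefore at most $6C_*\omega(\tau/4)^s$. Summing over the values of $\tau$, we obtain a tail of \eqref{dini}, which is $o(1)$. This contradicts \eqref{contr}.

In case (c), take $\sigma_j=\delta\,(X^2L_j/(2E))^\varepsilon$, where $\delta\le c_1$ is fixed so small that $C_1\sum_{j<j_*}\sigma_j\le1/8$. Since $\gamma>\frac12>\varepsilon$, we have $\sigma_j\ge KL_j^\gamma X$ for large $X$. Since $b>1$, summing a geometric series gives
\[
\sum_{j<j_*}N_j\le C(E,\delta)\|g\|_{L^b(t_{j_*},t_0)}=o(1).
\]
This again contradicts \eqref{contr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
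Corollary~\ref{C7} and Lemma~\ref{L5} show that $\|\na u(t)\|_{L^2}$ is bounded on $[T_0,T)$, as required.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{L5}]
Take $\kappa=3/2$, fix $X\ge1$ with $\E\le X^2$ on $[T_0,T)$, and set
\[
\E_0=\limsup_{L\to0}\ \sup_{x_0\in\RR^3,\ t\in[T_0,T)}\E(x_0,L,t).
\]
Times $t\le(T_0+T)/2$ do not affect this limit, since $u$ is bounded for such $t$. Fix $\sigma\in(0,c_1]$ and let $L\to0$ in Proposition~\ref{P6}. Both $N$ and $\int_Ig^q$ tend to $0$ uniformly in $t_0$, so
\[
c_1(\sigma X^{-2})^{\frac\kappa{2+\kappa}}\E_0\le C_1X^2\sigma.
\]
Letting $\sigma\to0$ gives $\E_0=0$.

Thus for every $\delta>0$ there is $r_0>0$ such that the mean of $|u(t)|$ over any ball of radius $r\le r_0$ is at most $\delta/r$, for all $t\in[T_0,T)$. Comparing $\na u$ with its mollification at scale $r$, we get
\[
|\na u|\lec r\,\mathcal M(\na^2u)+\delta r^{-2},\qquad r\le r_0.
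\]
The choice $r=\min\{r_0,(\delta/\mathcal M(\na^2u))^{1/3}\}$ gives $|\na u|^3\lec\delta\,\mathcal M(\na^2u)^2+\delta r_0^{-2}|\na u|^2$. Hence
\[
\frac12\frac d{dt}\|\na u\|_{L^2}^2+\|\na^2u\|_{L^2}^2\le\int|\na u|^3\le C\delta\|\na^2u\|_{L^2}^2+C\delta r_0^{-2}\|\na u\|_{L^2}^2,
\]
with an absolute constant $C$. We take $\delta=1/C$ and apply Gronwall's inequality.
\end{proof}

\end{document}
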